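\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{a4}
\usepackage{amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}

\title{Determinacy and growth for arbitrary product convolution semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(\mu_c)_{c>0}$ be any product convolution semigroup on the positive half-line with finite moments $s_n^c$, and let $\alpha=\liminf \log s_n/(n\log n)$. We prove that $\mu_c$ is determinate for $c\alpha<2$ and indeterminate, of order exactly $1/(c\alpha)$, for $c\alpha>2$. No regularity is assumed, and the measures may be singular. If $\sum n^{-4}(\log s_n)^2<\infty$, then Carleman's condition is necessary and sufficient for determinacy, also when $c\alpha=2$, and we find the logarithmic asymptotics of the reproducing kernel. The growth exponent $3/2$ in this hypothesis is sharp: just beyond it, two semigroups with asymptotically equal moments can differ in determinacy.
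\end{abstract}

\section{Introduction}
We study families of probability measures $\mu_c$, $c>0$, on $(0,\infty)$ which have moments of all orders and form a semigroup $\mu_c\diamond\mu_d=\mu_{c+d}$ for the product convolution. Thus $\mu_c$ is the law of $e^{Y_c}$ for a L\'evy process $Y$, which we assume is not deterministic, and $\int t^u\,d\mu_c(t)=e^{c\Psi(u)}$ for $u\ge0$, where
\begin{equation}\label{eq:LK}
\Psi(u)=bu+\frac{\sigma^2u^2}{2}+\int_{\mathbb R\setminus\{0\}}\left(e^{-ux}-1+ux1_{\{|x|\le1\}}\right)d\Pi(x).
\end{equation}
Here $\Pi$ is the L\'evy measure of $-Y$, cf. \cite{Sa}. The moments of $\mu_c$ are $s_n^c$ with $s_n=e^{\Psi(n)}$. Apart from a possible mass at the origin, these are the infinitely divisible Stieltjes moment sequences, see \cite{B2}.

Carleman's criterion says that $\mu_c$ is the only measure on $[0,\infty)$ with these moments if
\begin{equation}\label{eq:Car}
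\sum_{n=1}^\infty s_n^{-c/(2n)}=\infty .
\end{equation}
Berg \cite{B1} discovered that determinacy can be lost along a semigroup: for the Urbanik semigroup, where $s_n=n!$, it holds precisely for $c\le2$. Berg and L\'opez \cite{BL} derived this from the asymptotics of the densities and Krein's criterion, and the method was extended in \cite{B3} to $s_n=\Gamma(an+b)/\Gamma(b)$.

Patie and Vaidyanathan \cite{PV} called the corresponding question for a general semigroup the log-L\'evy moment problem. A Gaussian component is known to give indeterminacy for all $c$, see \cite{PV,Si}. For $s_n=f(1)\cdots f(n)$, with $f$ a Bernstein function, the time of transition is estimated in \cite{PV}, the upper bounds requiring additional hypotheses on $f$. Simon \cite{Si} showed that \eqref{eq:Car} is necessary for determinacy when $Y_1$ is self-decomposable and its negative jumps have unbounded variation. He used the eventual log-concavity of the density of $Y_c$ and a theorem of Pakes \cite{Pa}. All these proofs of indeterminacy rest on a well-behaved density of $\mu_c$ or of one of its factors. In general, however, $\mu_c$ can be singular for every $c$.

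We shall also measure the degree of indeterminacy, and we recall the necessary facts from \cite{A}. Let $\mu$ be a probability measure on $(0,\infty)$ with infinite support and finite moments, let $P_n$ be its orthonormal polynomials, and put
\begin{equation}\label{eq:K}
K_\mu(z)=\sum_{n=0}^\infty|P_n(z)|^2=\sup\left\{|p(z)|^2\;\Big|\; p\in\mathbb C[t],\ \int|p|^2\,d\mu\le1\right\}.
\end{equation}
The zeros of $P_n$ are positive, so $K_\mu(z)\le K_\mu(-r)$ for $|z|\le r$. Hence the Hamburger problem is indeterminate if and only if $K_\mu(-r)<\infty$ for one, and then for all, $r>0$. In that case the zeros of $D(z)=z\sum P_n(0)P_n(z)$ carry a solution with an atom at $0$, and $D$ has no negative zeros. For such $\mu$, determinacy in the senses of Stieltjes and Hamburger therefore coincide, and we do not distinguish them.

In the indeterminate case $K_\mu^{1/2}$ and the four entire functions of the Nevanlinna matrix have a common order and type \cite{BP}, called the order and type of the moment problem. Liv\v sic gave a lower bound for the order in terms of the moments. Berg and Szwarc \cite{BS} proved that the bound is attained under regularity assumptions on the recurrence coefficients, and Pruckner, Romanov and Woracek \cite{PRW} showed that it is not attained in general.

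Our aim is to find the time of transition and the order for every semigroup \eqref{eq:LK}, and to find out how far Carleman's condition governs the critical time itself. In place of Krein's criterion we prove a criterion in which length is replaced by logarithmic potential (Lemmas~\ref{lem:local} and~\ref{lem:global}). It is close in spirit to the work of Benedicks and Levin on weighted approximation on subsets of the line, see \cite{BoS} and \cite[Chap. VIII]{Ko}. To verify it we split $Y_1$ into two independent increments. The long one reaches any prescribed short interval at essentially the large deviation cost, and the short one spreads the mass enough to bound the potential.

\section{Main results}
With the notation above, let
$$
\alpha=\liminf_{n\to\infty}\frac{\log s_n}{n\log n}\in[0,\infty].
$$

\begin{thm}\label{thm:main}
For every product convolution semigroup with finite moments, $\mu_c$ is determinate if $c\alpha<2$ and indeterminate if $c\alpha>2$. Whenever $\mu_c$ is indeterminate, the order of its moment problem is $1/(c\alpha)$.
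\end{thm}

The number $1/(c\alpha)$ is Liv\v sic's bound, which is thus attained for all these measures.

The next theorem includes the critical time $c=2/\alpha$. Define
$$
\Omega_c(t)=\sup_{n\ge0}\log\frac{t^n}{s_n^c},\qquad
d\omega_r(t)=\frac{\sqrt r\,dt}{\pi\sqrt t\,(t+r)},\quad t,r>0.
$$

\begin{thm}\label{thm:crit}
Assume that
\begin{equation}\label{eq:32}
\sum_{n=1}^\infty\frac{(\log s_n)^2}{n^4}<\infty .
\end{equation}
Then, for every $c>0$, the measure $\mu_c$ is determinate if and only if \eqref{eq:Car} holds. In the indeterminate case
\begin{equation}\label{eq:asym}
\log K_{\mu_c}(-r)\sim\int_0^\infty\Omega_c(t)\,d\omega_r(t),\quad r\to\infty .
\end{equation}
\end{thm}

\begin{rem}{\rm Condition \eqref{eq:32} restricts only the growth of the moments. It holds if $\log s_n=\mathcal O(n^{3/2}/\log n)$, whereas the explicit sequences in the introduction have $\log s_n=\mathcal O(n\log n)$. By Minkowski's inequality it also holds if $\sigma=0$, $\Pi$ is carried by $(0,\infty)$ and $\int_0^1x^{3/2}\,d\Pi(x)<\infty$.}
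\end{rem}

\begin{cor}\label{cor:weyl}
Suppose that $s_n^{1/n}\sim\beta(n/e)^\alpha$ with $0<\alpha,\beta<\infty$, and let $\rho=1/(c\alpha)<1/2$. Then the moment problem of $\mu_c$ has order $\rho$ and type $\beta^{-1/\alpha}/(2\rho\cos\pi\rho)$. The mass points $t_1<t_2<\cdots$ of each N-extremal solution satisfy
$$
t_k\sim\beta^c\left(2\pi\rho\cot(\pi\rho)\,k\right)^{1/\rho},\quad k\to\infty .
$$
\end{cor}

For the Urbanik semigroup this reads $t_k\sim((2\pi k/c)\cot(\pi/c))^c$, $c>2$.

\begin{thm}\label{thm:sharp}
There are product convolution semigroups $(\mu_c)$ and $(\tilde\mu_c)$ with
$$
\frac{\tilde s_n}{s_n}\to1,\qquad \log s_n=\mathcal O(n^{3/2}\log n),\qquad \sum_{n=1}^\infty s_n^{-1/(2n)}<\infty,
$$
such that $\mu_1$ is determinate and $\tilde\mu_1$ is indeterminate. Both have $\sigma=0$, and both L\'evy measures are carried by $(0,1]$ and integrate $x^p$ for every $p>3/2$.
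\end{thm}

\begin{rem}{\rm The only case not decided by Theorems~\ref{thm:main} and~\ref{thm:crit} and Carleman's criterion is that $c\alpha=2$ and both \eqref{eq:Car} and \eqref{eq:32} fail. We give no criterion there. By Theorem~\ref{thm:sharp} both answers occur, and the asymptotic behaviour of the moments cannot decide between them.}
\end{rem}

\section{Proofs}
Replacing $\Psi$ by $c\Psi$, we may assume $c=1$, and we write $\mu=\mu_1$, $K=K_\mu$, $\Omega=\Omega_1$. The letter $C$ denotes constants which may change from line to line.

Upper bounds for $K$ can be taken from a factor. If $\mu=\mu'\diamond\mu''$ and $\mu''([t_0,\infty))>0$, then
\begin{equation}\label{eq:factor}
K_\mu(-r)\le K_{\mu'}(-r/t_0)/\mu''([t_0,\infty)).
\end{equation}
Indeed, $|p(-r)|^2\le K_{\mu'}(-r/t_0)\int|p(ts)|^2\,d\mu'(s)$ for $t\ge t_0$, and we integrate this with respect to $\mu''$.

\medskip
{\bf A criterion of Krein type without a density.}
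In the next two lemmas $\mu$ need not belong to a semigroup. Let $\nu$ be its image under $\log$. For a polynomial $p$ with $\int|p|^2\,d\mu\le1$ we put
$$
v(z)=\log^+|p(z)|^2,\qquad M(y)=\max_{|z|\le e^y}v(z).
$$
All estimates of $v$ and $M$ stated in the lemmas are uniform in $p$, so by \eqref{eq:K} they are estimates of $\log K$.

Let $0<\ell\le1\le L$ and $W\ge0$. We call $\nu$ {\it $(\ell,L,W)$-thick} at $a\in\mathbb R$ if there is a probability measure $\lambda$ on $[a-\ell,a+\ell]$ such that
\begin{equation}\label{eq:thick}
\lambda\le e^W\nu,\qquad \sup_{x'\in\mathbb R}\int\log^+\frac1{|x-x'|}\,d\lambda(x)\le L .
\end{equation}

\begin{lemma}\label{lem:local}
Let $0<\eta\le1$. If $\nu$ is $(\ell,L,W)$-thick at every point of $[y-\eta,y+\eta]$, then
$$
v(e^y)\le W+1+36\,\ell L\,\eta^{-1}M(y+1).
$$
\end{lemma}

{\it Proof:} Let $\lambda$ be as in \eqref{eq:thick}. Since $e^v\le1+|p|^2$, Jensen's inequality gives
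\begin{equation}\label{eq:jensen}
\int v(e^x)\,d\lambda(x)\le\log(2e^W)\le W+1 .
\end{equation}
We claim that every superharmonic function $f\ge0$ in the disc $|\zeta-a|<2\ell$ satisfies
\begin{equation}\label{eq:harnack}
\int f\,d\lambda\le 9Lf(a).
\end{equation}
By the Riesz decomposition it suffices to consider positive harmonic functions and the Green functions $G(\cdot,\zeta_0)$ of the disc. If $f$ is harmonic in $|\zeta-a|<3\ell/2$, Harnack's inequality gives $f\le5f(a)$ on $[a-\ell,a+\ell]$. If $|\zeta_0-a|<3\ell/2$, then $G(a,\zeta_0)\ge\log(4/3)$, while $G(x,\zeta_0)\le\log(4\ell/|x-\zeta_0|)$ has $\lambda$-integral at most $L+\log4$. This proves \eqref{eq:harnack}.

Write $M=M(y+1)$ and consider the subharmonic function
$$
\chi(\zeta)=v(e^{y+\zeta})-M\eta^{-2}\re(\zeta^2)
$$
on the square $|\re\zeta|,|\im\zeta|\le\eta$. Let $m\ge v(e^y)\ge0$ be its maximum on $[-\eta,\eta]$, attained at $a$. The inequality
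$$
\chi(\zeta)\le m+2M\eta^{-1}|\im\zeta|
$$
holds on the boundaries of the upper and lower halves of the square, hence in the whole square.

If $|a|>\eta-2\ell$, then $m\le M(1-a^2/\eta^2)\le4M\ell/\eta$. Otherwise $f=m+4M\ell/\eta-\chi$ is non-negative in $|\zeta-a|<2\ell$, and $f(a)=4M\ell/\eta$. We use thickness at $y+a$ and the inequality $\chi(x)\le v(e^{y+x})$ for real $x$. By \eqref{eq:jensen} and \eqref{eq:harnack} we get $m-W-1\le36LM\ell/\eta$. $\quad\square$

\begin{lemma}\label{lem:global}
Let $W_j,\kappa_j\ge0$ with $\kappa_j\to0$, and suppose that for all integers $j\ge j_0$
$$
v(e^y)\le W_j+\kappa_jM(j+2),\quad j\le y\le j+1 .
$$
Then, with an absolute constant $C$,
\begin{equation}\label{eq:global}
M(j)\le C\sum_{i=j}^\infty W_i\exp\Big(-\frac{i-j}2+C\sum_{k=j}^{i-1}\kappa_k\Big),\quad j\ge j_0 .
\end{equation}
In particular, $\mu$ is indeterminate if the hypothesis holds for all $p$ and the series converges.
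\end{lemma}

{\it Proof:} Let $b_i$ be the maximum of $v$ on $[e^i,e^{i+1}]$, $i\in\mathbb Z$. The function $v(\zeta^2)$ is subharmonic and of logarithmic growth, so it is majorized in the upper half-plane by its Poisson integral. Seen from $|\zeta|=e^{n/2}$, the set $e^{i/2}\le|x|\le e^{(i+1)/2}$ has harmonic measure at most $C_0e^{-|i-n|/2}$. Therefore
$$
M(j)\le M(n)\le C_0\sum_{i\in\mathbb Z}e^{-|i-n|/2}b_i,\quad n\ge j .
$$
For $i<j$ we have $b_i\le M(j)$. If $n-j$ is a sufficiently large absolute constant, these terms contribute at most $M(j)/2$. Hence
$$
M(j)\le C_1e^{j/2}S_j,\qquad S_j:=\sum_{i\ge j}e^{-i/2}b_i .
$$
The hypothesis now gives
$$
S_j=e^{-j/2}b_j+S_{j+1}\le e^{-j/2}W_j+(1+eC_1\kappa_j)S_{j+1}.
$$
We iterate this inequality. For fixed $p$ we have $S_n=\mathcal O(ne^{-n/2})$, while $\prod_{j\le k<n}(1+eC_1\kappa_k)=e^{o(n)}$. The remainder thus tends to $0$, and \eqref{eq:global} follows. $\quad\square$

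\medskip
{\bf Thickness of infinitely divisible laws.}
We now assume that
\begin{equation}\label{eq:red}
\Psi(u)=\int_{(0,1]}(e^{-ux}-1+ux)\,d\Pi(x),\qquad
\phi(u):=\Psi'(u)=\int_{(0,1]}x(1-e^{-ux})\,d\Pi(x),
\end{equation}
and that
\begin{equation}\label{eq:H}
\phi(u)\ge2\log u\quad\mbox{for large }u.
\end{equation}
Then $\phi$ is an increasing concave bijection of $[0,\infty)$, and $\phi(u)/u\to0$. Put
$$
U=\phi^{-1},\qquad g(y)=\int_0^yU(x)\,dx=\sup_{u\ge0}\,(uy-\Psi(u)),\quad y\ge0 .
$$
The function $U(y)/y$ increases to infinity, hence so does $g(y)/y^2$, and $U(y)\le e^{y/2}$ for large $y$. We also need
$$
H(u):=g(\phi(u))=u\phi(u)-\Psi(u)=\int\left(1-(1+ux)e^{-ux}\right)d\Pi(x).
$$
Estimating the integrand, we get
\begin{equation}\label{eq:Hest}
\tfrac14\,\Pi((1/u,1])\le H(u)\le\int\min(1,u^2x^2)\,d\Pi(x).
\end{equation}

Two known facts will be used. Let $-Z$ be infinitely divisible without Gaussian part and with L\'evy measure $\Lambda$ carried by $(0,1]$. For bounded Lipschitz functions $F$ we have
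\begin{equation}\label{eq:cov}
\Cov(Z,F(Z))=\int x\,\E[F(Z)-F(Z-x)]\,d\Lambda(x).
\end{equation}
This is elementary for compound Poisson laws and follows in general by approximation in $L^2$, cf. \cite{HPS}. The concentration inequality of Le Cam and Esseen, see \cite[Chap. III]{Pe}, states that
\begin{equation}\label{eq:conc}
\sup_{x'\in\mathbb R}\P(|Z-x'|\le1/u)\le C\Big(\int\min(1,u^2x^2)\,d\Lambda(x)\Big)^{-1/2},\quad u>0,
\end{equation}
with an absolute constant $C$.

\begin{lemma}\label{lem:hit}
Let $0<h\le\eta\le1$, $0<\tau\le1$ and $a>0$ satisfy
$$
\int_{(0,h]}x^2\,d\Pi(x)\le\frac{\eta^2}4,\qquad \int_{(h,1]}x\,d\Pi(x)\le a-\eta .
$$
Then, with $a'=(a+2\eta)/\tau$,
$$
\P(a\le Y_\tau\le a+2h)\ge\frac h{U(a')}\exp\big(-g(a')-\Pi((h,1])\big).
$$
\end{lemma}

{\it Proof:} Let $A$ be the event that $Y$ has no jump of size greater than $h$ up to time $\tau$. For $u\ge0$ let $\P_u$ be the probability measure proportional to $e^{uY_\tau}1_A\,d\P$ (an Esscher transform). The normalizing constant is
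\begin{equation}\label{eq:norm}
\E[e^{uY_\tau}1_A]=\exp\Big(\tau\Psi(u)-\tau\int_{(h,1]}e^{-ux}\,d\Pi(x)\Big)\ge e^{\tau\Psi(u)-\Pi((h,1])}.
\end{equation}
Under $\P_u$ the variable $-Y_\tau$ is infinitely divisible with L\'evy measure $\tau e^{-ux}1_{(0,h]}\,d\Pi$. Thus $Y_\tau$ has variance at most $\eta^2/4$, and its mean is
$$
m(u)=\tau\int_{(h,1]}x\,d\Pi(x)+\tau\int_{(0,h]}x(1-e^{-ux})\,d\Pi(x)\ge\tau\phi(u).
$$
With $u_1=U(a')$ we have $m(0)\le a-\eta$ and $m(u_1)\ge a+2\eta$.

Let $F$ be $0$ on $(-\infty,a]$, $1$ on $[a+h,\infty)$ and linear in between. Chebyshev's inequality gives $\E_0F(Y_\tau)\le1/4$ and $\E_{u_1}F(Y_\tau)\ge3/4$. By the mean value theorem and \eqref{eq:cov} there is $u\in(0,u_1)$ with
$$
\frac1{2u_1}\le\frac{d}{du}\E_uF(Y_\tau)=\Cov_u(Y_\tau,F(Y_\tau))\le\frac{\eta^2}{4h}\,\P_u(a\le Y_\tau\le a+2h).
$$
Here we used that $F(y)-F(y-x)\le(x/h)1_{[a,a+2h]}(y)$ for $0<x\le h$. So the last probability is at least $h/u_1$. We return to $\P$ by \eqref{eq:norm}, noting that
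$u(a+2h)-\tau\Psi(u)\le\tau(ua'-\Psi(u))\le g(a')$. $\quad\square$

\begin{lemma}\label{lem:pot}
For all large $w$ and $\eps=1/(w\phi(w))$ we have
$$
\P(|Y_\eps|\le4/w)\ge\frac12,\qquad \sup_{x'\in\mathbb R}\E\log^+\frac1{|Y_\eps-x'|}\le C\phi(w).
$$
\end{lemma}

{\it Proof:} Since $\Psi(w)\le w\phi(w)$, we have $\E e^{wY_\eps}\le e$. From $\E Y_\eps=0$ and $x^+\le e^{x-1}$ we get $\E|wY_\eps|\le2$, which gives the first assertion.

Put $y_0=\phi(w)$ and assume $y_0\ge16$. By \eqref{eq:conc} and \eqref{eq:Hest},
$$
\E\log^+\frac1{|Y_\eps-x'|}=\int_1^\infty\P(|Y_\eps-x'|<1/u)\,\frac{du}u
\le y_0+C\sqrt{wy_0}\int_{e^{y_0}}^\infty\frac{du}{u\sqrt{H(u)}} .
$$
It remains to show that the last integral is $\mathcal O(\sqrt{y_0/w})$. The set where $H(u)>u$ contributes at most $2e^{-y_0/2}\le2/w$.

Let $\mathcal B=\{u\ge e^{y_0}\mid H(u)\le u\}$. By \eqref{eq:H} we have $\phi\ge2y_0$ on $\mathcal B$. For $k=1,2,\ldots$, and as long as possible, let $u_k$ be the smallest point of $\mathcal B$ with $\phi(u_k)\ge2y_{k-1}$, and put $y_k=\phi(u_k)$. The intervals $[u_k,U(2y_k)]$ cover $\mathcal B$, and the $k$'th of them contributes at most
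$$
\frac{\log U(2y_k)}{\sqrt{g(y_k)}}\le\frac{y_k}{\sqrt{g(y_k)}}=G_k^{-1/2},\qquad G_k:=\frac{g(y_k)}{y_k^2}.
$$
Since $g(y)/y^2$ increases and $g(2y)\ge yU(y)$, we have $G_{k+1}\ge U(y_k)/(4y_k)$. For $k=0$ this says $G_1\ge w/(4y_0)$. For $k\ge1$ we have $U(y_k)=u_k\ge H(u_k)=y_k^2G_k$, so $G_{k+1}\ge4G_k$. Therefore $\sum_{k\ge1}G_k^{-1/2}\le4\sqrt{y_0/w}$. $\quad\square$

\medskip
Combining the lemmas we obtain the main estimate.

\begin{lemma}\label{lem:key}
Assume \eqref{eq:red} and \eqref{eq:H}, and let $0<\eta\le1/2$. There is $y_\eta$ such that
$$
v(e^y)\le(1+3\eta)\,g(y+4\eta)+\kappa(y)M(y+1),\quad y\ge y_\eta,
$$
where $\kappa(y)=Cy/U(\eta y)$ decreases to $0$.
\end{lemma}

{\it Proof:} Let $y$ be large and $|a-y|\le\eta$. Put $w=U(\eta y)$, $h=1/w$, $\eps=1/(w\eta y)$ and $\tau=1-\eps$. Lemma~\ref{lem:hit} applies, because $h\to0$ and
$$
\int_{(h,1]}x\,d\Pi(x)\le\frac{\phi(w)}{1-e^{-1}}\le\frac45\,y .
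$$
Since $\eps y\to0$, we have $a'\le y+4\eta$. By \eqref{eq:Hest},
$$
\Pi((h,1])\le4g(\eta y)\le4\eta^2g(y)\le2\eta g(y),
$$
and moreover $\log(U(a')/h)\le y+2=o(g(y))$.

The increment $Z=Y_1-Y_\tau$ is independent of $Y_\tau$ and distributed as $Y_\eps$. By Lemmas~\ref{lem:hit} and~\ref{lem:pot} the event
$$
\{a\le Y_\tau\le a+2h\}\cap\{|Z|\le4h\}
$$
has probability at least $e^{-W}$, where $W=(1+3\eta)g(y+4\eta)-1$. Let $\lambda$ be the law of $Y_1$ conditioned on this event. It is carried by $[a-6h,a+6h]$, and $\lambda\le e^W\nu$. The two increments remain independent after conditioning, so Lemma~\ref{lem:pot} gives the second part of \eqref{eq:thick} with $L=C\eta y$. Now apply Lemma~\ref{lem:local} with $\ell=6h$. $\quad\square$

\medskip
Taking $\eta=1/2$, we see that Lemma~\ref{lem:global} applies with
\begin{equation}\label{eq:Wk}
W_j=3g(j+3),\qquad\kappa_j=Cj/U(j/2).
\end{equation}

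\medskip
{\it Proof of Theorem~\ref{thm:main}.} The sequence $s_n^{-1/(2n)}$ decreases. If $\alpha<2$, it exceeds $1/n$ infinitely often, so \eqref{eq:Car} holds and $\mu$ is determinate.

Let $\alpha>2$. We show that $\mu$ is indeterminate of order at most $1/\alpha$. By \eqref{eq:factor} it is enough to prove this for a factor of $\mu$.

\medskip
{\bf Case 1.} $\sigma=0$ and $\Pi$ is carried by $(0,\infty)$.

Removing $b$ and the restriction of $\Pi$ to $(1,\infty)$ changes $\log s_n$ by $\mathcal O(n)$, so we may assume \eqref{eq:red}. Let $1/\alpha<\rho<1/2$. Since $\phi(n)\ge\Psi(n)/n$, we have $\phi(u)\ge\rho^{-1}\log u$ for large $u$. Thus \eqref{eq:H} holds and $g(y)=\mathcal O(e^{\rho y})$. As $\kappa_j\to0$, formulas \eqref{eq:global} and \eqref{eq:Wk} give $M(j)\le Ce^{\rho j}$ for large $j$. Hence $\log K(-r)=\mathcal O(r^\rho)$.

\medskip
{\bf Case 2.} $\sigma>0$.

Here $\mu$ has a log-normal factor. For large $j$ a normal law is $(j^{-2},C\log j,Cj^2)$-thick on $[j-1,j+2]$, as we see by taking $\lambda$ uniform. Lemmas~\ref{lem:local} and~\ref{lem:global} give $M(j)\le Cj^2$, so the order is $0$.

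\medskip
{\bf Case 3.} $\Pi((-\infty,-\eps])>0$ for some $\eps>0$.

Now $\mu$ has as a factor the law $\mu'$ of $t_N$. Here $\log t_k$, $k\ge0$, is a random walk starting at $0$ with steps at least $\eps$, and $N$ is an independent Poisson variable. For $k\le n$,
$$
\prod_{i\le n,\;i\ne k}|1-t_k/t_i|\ge e^{\eps k(k+1)/2}\prod_{i=1}^\infty(1-e^{-\eps i})^2 .
$$
Since $e^{-\eps k(k+1)/2}\le C\,\P(N=k)$, Lagrange interpolation at $t_0,\ldots,t_n$, $n=\deg p$, yields
$$
|p(z)|\le C\prod_{i=0}^\infty(1+|z|e^{-\eps i})\sum_{k=0}^\infty\P(N=k)\,|p(t_k)| .
$$
The expectation of the sum is $\int|p|\,d\mu'$. So $K_{\mu'}$ is finite and of order $0$.

\medskip
If $\alpha=2$ and $\mu$ is indeterminate, then so is the symmetric law $\mu^*$ of $\pm e^{Y_1/2}$. Clearly $K_\mu(z^2)\le K_{\mu^*}(z)$, and by M. Riesz's theorem \cite{A} the latter function has order at most $1$. Again the order of $\mu$ is at most $1/\alpha$.

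The reverse inequality is Liv\v sic's bound. From $K(-r)\ge r^{2n}/s_{2n}$ we get $\log K(-r)\ge2n$ at $r=e\,s_{2n}^{1/(2n)}$. Since $s_n^{1/n}$ increases, $\alpha$ can be computed along even $n$, and the order is at least $1/\alpha$. $\quad\square$

\medskip
{\it Proof of Theorem~\ref{thm:crit}.} Assume \eqref{eq:32} and that the series \eqref{eq:Car} converges. We must show that $K$ is finite and that $\log K(-r)\sim I(r):=\int\Omega\,d\omega_r$. Note that $I(r)\ge\Omega(r)/2$, so $\log r=o(I(r))$.

\medskip
{\bf Indeterminacy.} In Cases 2 and 3 above we have $\liminf n^{-2}\log s_n>0$, so \eqref{eq:32} puts us in Case 1. A dilation of $\mu$ rescales $r$ in the same way in $K$ and in $I$, so we may take $b=0$. Removing the restriction of $\Pi$ to $(1,\infty)$ changes $\Psi$, and hence $I$, by a bounded amount, and \eqref{eq:factor} applies with $t_0=1$. For the upper estimates of $K$ we may therefore assume \eqref{eq:red}.

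From $\phi(n)\ge\Psi(n)/n$ and Tonelli's theorem we get
\begin{equation}\label{eq:gint}
\int_0^\infty g(y)e^{-y/2}\,dy=4\int_0^\infty e^{-\phi(u)/2}\,du<\infty .
\end{equation}
The last integrand decreases, so it is $o(1/u)$, and \eqref{eq:H} holds. (These two facts do not depend on \eqref{eq:32}.) Concavity of $\phi$ gives $\phi'(u)\le\phi(u)/u\le2\Psi(u)/u^2$, so by \eqref{eq:32}
$$
\int_{\phi(1)}^\infty\frac{y\,dy}{U(y)}=\int_1^\infty\frac{\phi(u)\phi'(u)}u\,du\le4\int_1^\infty\frac{\Psi(u)^2}{u^4}\,du<\infty .
$$
Thus the function $\kappa$ of Lemma~\ref{lem:key} is integrable at infinity for every $\eta$.

Put $N(y)=\int_0^\infty g(y+x)e^{-x/2}\,dx$. This function is finite and increasing, and $e^{-y/2}N(y)$ decreases. By \eqref{eq:global} and \eqref{eq:Wk},
\begin{equation}\label{eq:MN}
M(y+1)\le CN(y)\quad\mbox{for large }y,
\end{equation}
and $\mu$ is indeterminate.

\medskip
{\bf The upper bound.} For $r=e^a$ the substitution $t=e^y$ turns $d\omega_r(t)$ into $k(y-a)\,dy$, where $k(x)=1/(2\pi\cosh(x/2))$. Let $J(a)=\int_0^\infty g(y)k(y-a)\,dy$. We have $\Omega=0$ on $(0,1]$ and $\Omega(e^y)\le g(y)\le\Omega(e^y)+y$ for $y\ge0$. Hence $J(a)=I(r)+\mathcal O(\log r)$.

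Poisson's inequality says that $v(-r)\le\int v\,d\omega_r$. We insert Lemma~\ref{lem:key} and \eqref{eq:MN}, and use $k(x-4\eta)\le e^{2\eta}k(x)$ and the monotonicity properties of $N$. This gives
$$
v(-r)\le C_\eta+(1+3\eta)e^{2\eta}J(a)+CN(a)\Big(\int_{y_\eta}^a\kappa(y)e^{(y-a)/2}\,dy+\int_a^\infty\kappa(y)\,dy\Big).
$$
The last bracket tends to $0$, and $N(a)\le2\pi J(a)$. Since $\eta$ is arbitrary, we have $\limsup\log K(-r)/I(r)\le1$.

\medskip
{\bf The lower bound.} This is a classical factorization argument going back to Akhiezer, cf. \cite[Chap. VI]{Ko}, and we apply it to the original measure. Let $0<\theta<1$ and
$$
S_m(t)=\sum_{n=0}^m\frac{(\theta t)^n}{s_{n+1}} .
$$
As $s_n/s_{n+1}\le1/s_1$, we have $\int(1+t)S_m\,d\mu\le C_\theta$ for all $m$. Write $S_m(x^2)=|q(x)|^2$ for real $x$, where the polynomial $q(x)=q_0(x^2)+xq_1(x^2)$ has no zeros in the closed upper half-plane. Averaging over $\pm x$ gives $S_m(t)=|q_0(t)|^2+t|q_1(t)|^2$ for $t\ge0$. So $q_0$ and $tq_1$ have squared norms at most $C_\theta$ in $L^2(\mu)$, and by Poisson's formula
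$$
\int\log S_m\,d\omega_r=\log|q(i\sqrt r)|^2\le\log(4C_\theta K(-r)),\quad r\ge1 .
$$
Let $m\to\infty$ and use $(s_1+t)S_\infty(t)\ge e^{\Omega(\theta t)}$. We obtain
$$
\log K(-r)\ge I(\theta r)-\mathcal O(\log r)\ge\sqrt\theta\,I(r)-\mathcal O(\log r),
$$
and \eqref{eq:asym} follows by letting $\theta\to1$. $\quad\square$

\medskip
{\it Proof of Corollary~\ref{cor:weyl}.} The hypothesis implies \eqref{eq:32} and $\Omega_c(t)\sim\rho^{-1}(t/\beta^c)^\rho$. Since $\int t^\rho\,d\omega_r=r^\rho/\cos\pi\rho$, formula \eqref{eq:asym} gives, for $K=K_{\mu_c}$,
\begin{equation}\label{eq:type}
\tfrac12\log K(-r)\sim\frac{(r/\beta^c)^\rho}{2\rho\cos\pi\rho},
\end{equation}
which determines the order and type.

On the real axis $K=D^2\,(B/D)'$, where $B$ is the other Nevanlinna function built from the $P_n$, see \cite{A}. The quotient $B/D$ is a meromorphic Pick function with poles in $[0,\infty)$, so its derivative is bounded on $(-\infty,-1]$. Also $D(-r)^2\le r^2K(0)K(-r)$. Therefore $\log|D(-r)|$ has the asymptotic behaviour \eqref{eq:type}.

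The Valiron--Titchmarsh theorem \cite[Chap. 4]{Bo} says that an entire function of order $\rho\in(0,1)$ with non-negative zeros and $\log|D(-r)|\sim\gamma r^\rho$ has asymptotically $\gamma\pi^{-1}\sin(\pi\rho)r^\rho$ zeros in $[0,r]$. This proves the assertion for the zeros of $D$. The mass points of every other N-extremal solution interlace with these zeros. $\quad\square$

\medskip
{\it Proof of Theorem~\ref{thm:sharp}.} We use a lacunary L\'evy measure of the kind familiar from the construction of singular infinitely divisible laws, cf. \cite[Sect. 27]{Sa}. Let
$$
y_0=0,\quad y_1=100,\quad y_{k+1}=e^{y_k/2}\quad(k\ge1).
$$
Let $x_k$ be the power of $2$ with $1\le x_ky_k^2/(\log y_k)^2<2$, and put $a_k=(y_k-y_{k-1})/x_k$. Then
\begin{equation}\label{eq:var}
V_k:=\sum_{j>k}a_jx_j^2\asymp a_{k+1}x_{k+1}^2\asymp y_k^2e^{-y_k/2}.
\end{equation}
Let $\Pi=\sum_{k\ge1} a_k\delta_{x_k}$. Let $\tilde\Pi$ be obtained by spreading the mass $a_k$ uniformly over $|x-x_k|\le x_k/a_k$. We call these pieces of the L\'evy measures blocks, and we define the two semigroups by \eqref{eq:red}.

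\medskip
{\bf The moments.} For $p>3/2$ we have $\sum a_kx_k^p\le\sum y_kx_k^{p-1}<\infty$. The $x_k$ are distinct powers of $2$ and $y_k\le Cx_k^{-1/2}\log(1/x_k)$, so
$$
\phi(u)\le\sum_ky_k\min(1,ux_k)=\mathcal O(\sqrt u\,\log u),
$$
and $\log s_n=\mathcal O(n^{3/2}\log n)$. Furthermore,
$$
0\le\tilde\Psi(u)-\Psi(u)=\sum_ka_ke^{-ux_k}\Big(\frac{\sinh(ux_k/a_k)}{ux_k/a_k}-1\Big)\le\sum_k\frac{(ux_k)^2e^{-ux_k/2}}{a_k},
$$
which tends to $0$ by dominated convergence. Hence $\tilde s_n/s_n\to1$.

For $1/x_k\le u\le1/x_{k+1}$ we have
$$
\phi(u)\ge y_k(1-e^{-ux_k})+\tfrac12\,u\,a_{k+1}x_{k+1}^2 .
$$
Splitting at $u=x_k^{-2}$ and using \eqref{eq:var}, we see that the integral of $e^{-\phi/2}$ over this interval is at most $x_k^{-2}e^{-y_k/4}+Cy_k^{-2}$. This is summable. The P\'olya--Knopp inequality now gives
$$
\sum_{n=1}^\infty s_n^{-1/(2n)}\le\int_0^\infty e^{-\Psi(u)/(2u)}\,du\le e\int_0^\infty e^{-\phi(u)/2}\,du<\infty .
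$$

\medskip
{\bf The measure $\tilde\mu_1$ is indeterminate.} Its Carleman series converges, so \eqref{eq:H} and \eqref{eq:gint} hold for $\tilde\phi$ and $\tilde g$. Let $k$ be large, $y_{k-1}+2\le y\le y_k+2$ and $|a-y|\le1$. Lemma~\ref{lem:hit} applies with $\eta=1$, $h=2x_k$ and $\tau=1-1/a_k$, because $\int_{(h,1]}x\,d\tilde\Pi=y_{k-1}$. We have $a'\le y+4$, $\tilde\Pi((h,1])\le y_{k-1}^3$ and $\log(1/h)\le2\log y_k=y_{k-1}$. Therefore
$$
\P(a\le\tilde Y_\tau\le a+4x_k)\ge\exp(-\tilde g(y+4)-Cy^3).
$$

During the remaining time $1/a_k$ we require no jump from the blocks $j<k$, exactly one jump from block $k$, and a compensated sum of modulus at most $x_k$ from the blocks $j>k$. By \eqref{eq:var} and Chebyshev's inequality, the probability of this event tends to $1/e$. Conditionally on it, $|\tilde Y_1-\tilde Y_\tau|\le3x_k$, and this increment has a density bounded by $a_k/(2x_k)\le y_k^5$.

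Conditioning on both events, we find that the law of $\tilde Y_1$ is thick at $a$ with
$$
\ell=7x_k,\qquad L=C\log y_k,\qquad W=\tilde g(y+4)+Cy^3 .
$$
By Lemma~\ref{lem:local}, we can apply Lemma~\ref{lem:global} with $W_j=\tilde g(j+5)+Cj^3$ and
$$
\sum_j\kappa_j\le C\sum_ky_kx_k\log y_k<\infty .
$$
The series \eqref{eq:global} converges by \eqref{eq:gint}, so $\tilde\mu_1$ is indeterminate.

\medskip
{\bf The measure $\mu_1$ is determinate.} Fix a large $k$ and write $y=y_k$, $h=x_k$, $V=V_k$. All constants below are independent of $k$. We construct a polynomial $p$ with
\begin{equation}\label{eq:goal}
\int|p|^2\,d\mu_1\le2e^{2y^4},\qquad p(-1)\ge2^{y^5/2}.
\end{equation}
Letting $k\to\infty$ then gives $K(-1)=\infty$, which is determinacy.

Write $Y_1=Y'+Z$, where $Y'$ comes from the blocks $j\le k$. Then $Y'\in\{y,y-h,y-2h,\ldots\}$. Since $V\ge x_{k+1}$ and $e^s-1-s\le s^2$ for $|s|\le1$,
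\begin{equation}\label{eq:subg}
\E e^{uZ}\le e^{Vu^2},\quad |u|\le1/V .
\end{equation}
So $\mu_1$ is concentrated very near the set $\Xi=\exp(y+h\mathbb Z)$, and we shall put multiple zeros there. Define
$$
r=e^{y/4},\quad R=e^{y+1},\quad\eps=e^{-y/8},\quad\delta=\frac{(\log y)^{3/2}}y,\quad\rho=\frac12-\delta,\quad N=\frac{y^5r^\rho}h,
$$
$$
q(t)=\prod_{\xi\in\Xi,\;\xi\le r}(1-t/\xi)^{\lfloor y^5\xi^\rho\rfloor}.
$$
Summing over the geometric progression gives $\sum_{\xi\le r}\xi^\rho(1+\log(r/\xi))\le Cr^\rho/h$. Thus $q$ is a polynomial of degree at most $CN$, and from $|1-t/\xi|\le(r/\xi)(1+t/r)$ we get
\begin{equation}\label{eq:q1}
\log|q(t)|\le C_1N+C_1N\log(1+t/r),\quad t\ge0 .
\end{equation}
We claim that, after increasing $C_1$,
\begin{equation}\label{eq:q2}
\log|q(t)|\le y^4+C_1N\log(1+t/r)\quad\mbox{for }t=\xi_0e^z,\ \xi_0\in\Xi,\ -\eps\le z\le\eps .
\end{equation}

For $t\ge r/2$ this follows from \eqref{eq:q1}, so let $t<r/2$. Put $l_\xi=\log|1-t/\xi|$ for $\xi\ne\xi_0$ and $l_{\xi_0}=\log(2\eps)$. Then $\log|1-t/\xi|\le l_\xi$ and $l_\xi\ge-y$ for all $\xi\in\Xi$. With $f(s)=e^{\rho s}\log|1-e^{-s}|$ we have
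\begin{equation}\label{eq:lattice}
\sum_{\xi\in\Xi}\xi^\rho l_\xi=\xi_0^\rho\Big(\log(2\eps)+e^{\rho z}\sum_{m\ne0}f(mh-z)\Big).
\end{equation}
A standard Mellin integral gives $\int_{-\infty}^\infty f(s)\,ds=(\pi/\rho)\cot\pi\rho=\mathcal O(\delta)$. The Riemann sum $h\sum_{m\neq0}f(mh-z)$ differs from this integral by at most
$$
h\int_{|s|\ge h/4}|f'(s)|\,ds+\int_{|s|\le h}|f(s)|\,ds=\mathcal O(h\log(1/h)).
$$
Hence the sum over $m$ in \eqref{eq:lattice} is $\mathcal O(\delta/h+\log(1/h))=o(y)$. As $\log\eps=-y/8$, the expression \eqref{eq:lattice} is negative. Consequently
$$
y^5\sum_{\xi\le r}\xi^\rho l_\xi\le-y^5\sum_{\xi>r}\xi^\rho\log(1-t/\xi)\le2y^5t\sum_{\xi>r}\xi^{\rho-1}\le CN\,\frac tr .
$$
Replacing $y^5\xi^\rho$ by its integer part increases the left side by at most
$$
y\sum_{\xi\le r}\min(1,y^5\xi^\rho)=\mathcal O(y^2/h)=o(y^4).
$$
This proves \eqref{eq:q2}.

We cancel the term $\log(1+t/r)$ by a power of the Fej\'er kernel. Let $n=\lceil\pi\sqrt{R/r}\,\rceil$ and define a polynomial $F$ of degree $n-1$ by
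$$
F(R\sin^2\vartheta)=\Big(\frac{\sin n\vartheta}{n\sin\vartheta}\Big)^2 .
$$
Its zeros are positive and $F(0)=1$. In the identity $n^2/\sin^2n\vartheta=\sum_{j=0}^{n-1}\sin^{-2}(\vartheta+j\pi/n)$, at least one term with $j\ne0$ is at least $n^2/\pi^2$. Therefore $0\le F(t)\le(1+t/r)^{-1}$ on $[0,R]$.

Let $p=qF^{\lceil C_1N\rceil}$. Its degree $d$ satisfies
$$
d\le CN\sqrt{R/r}\le Cy^7e^{y/2}\exp\left(-\tfrac14(\log y)^{3/2}\right),
$$
so $dV\to0$ by \eqref{eq:var}. By \eqref{eq:q1} we have $|p|\le e^{C_1N}$ on $[0,R]$. The extremal property of the Chebyshev polynomials then gives $|p(t)|\le e^{C_1N}(4t/R)^d$ for $t>R$. Since $e^{Y_1}\le Re^{Z-1}$, these bounds and \eqref{eq:q2} show that
$$
\log|p(e^{Y_1})|\le\begin{cases}y^4,&|Z|\le\eps,\\ C_1N,&Z\le1,\\ C_1N+2dZ,&Z>1.\end{cases}
$$
Using \eqref{eq:subg} with $u=\pm\eps/(2V)$ and with $u=1/(2V)\ge4d$, we find
$$
\int|p|^2\,d\mu_1\le e^{2y^4}+2\exp\Big(2C_1N-\frac{\eps^2}{4V}\Big)+\exp\Big(2C_1N+4d-\frac1{4V}\Big).
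$$
The last two terms tend to $0$, because $N\le y^7e^{y/8}$, $\eps^2/V\asymp y^{-2}e^{y/4}$ and $dV\to0$.

Finally, $p(0)=1$, all zeros of $p$ are positive, and one of them lies in $[1/2,1]$ and has multiplicity at least $y^5/2$. Hence $p(-1)\ge2^{y^5/2}$, and \eqref{eq:goal} is proved. $\quad\square$

\begin{rem}{\rm For the semigroup $(\mu_c)$ just constructed, $Y_c$ lies within $e^{-y_k/8}$ of the lattice $cy_k+x_k\mathbb Z$ with probability tending to $1$, and $e^{-y_k/8}/x_k\to0$. So every $\mu_c$ is singular, and Krein's criterion never applies. Nevertheless $\mu_c$ is determinate precisely for $c\le1$. Indeed, $\alpha\ge2$ because the Carleman series of $\mu_1$ converges, and $\alpha\le 2$ by Theorem~\ref{thm:main} because $\mu_1$ is determinate.}
\end{rem}

\begin{thebibliography}{99}

\bibitem{A} N. I. Akhiezer, {\it The Classical Moment Problem and Some Related Questions in Analysis}, Oliver and Boyd, Edinburgh, 1965.

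\bibitem{B1} C. Berg, On powers of Stieltjes moment sequences, I, J. Theoret. Probab. {\bf 18} (2005), 871--889.

\bibitem{B2} C. Berg, On powers of Stieltjes moment sequences, II, J. Comput. Appl. Math. {\bf 199} (2007), 23--38.

\bibitem{B3} C. Berg, A two-parameter extension of the Urbanik semigroup, arXiv:1802.00993.

\bibitem{BL} C. Berg and J. L. L\'opez, Asymptotic behaviour of the Urbanik semigroup, J. Approx. Theory {\bf 195} (2015), 109--121.

\bibitem{BP} C. Berg and H. L. Pedersen, On the order and type of the entire functions associated with an indeterminate Hamburger moment problem, Ark. Mat. {\bf 32} (1994), 1--11.

\bibitem{BS} C. Berg and R. Szwarc, On the order of indeterminate moment problems, Adv. Math. {\bf 250} (2014), 105--143.

\bibitem{Bo} R. P. Boas, {\it Entire Functions}, Academic Press, New York, 1954.

\bibitem{BoS} A. Borichev and M. Sodin, Krein's entire functions and the Bernstein approximation problem, Illinois J. Math. {\bf 45} (2001), 167--185.

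\bibitem{HPS} C. Houdr\'e, V. P\'erez-Abreu and D. Surgailis, Interpolation, correlation identities, and inequalities for infinitely divisible variables, J. Fourier Anal. Appl. {\bf 4} (1998), 651--668.

\bibitem{Ko} P. Koosis, {\it The Logarithmic Integral I}, Cambridge University Press, 1988.

\bibitem{Pa} A. G. Pakes, Remarks on converse Carleman and Krein criteria for the classical moment problem, J. Austral. Math. Soc. {\bf 71} (2001), 81--104.

\bibitem{PV} P. Patie and A. Vaidyanathan, The log-L\'evy moment problem via Berg--Urbanik semigroups, Studia Math. {\bf 253} (2020), 219--257.

\bibitem{Pe} V. V. Petrov, {\it Sums of Independent Random Variables}, Springer, Berlin, 1975.

\bibitem{PRW} R. Pruckner, R. Romanov and H. Woracek, Bounds on order of indeterminate moment sequences, Constr. Approx. {\bf 46} (2017), 199--225.

\bibitem{Sa} K. Sato, {\it L\'evy Processes and Infinitely Divisible Distributions}, Cambridge University Press, 1999.

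\bibitem{Si} T. Simon, Moment problems related to Bernstein functions, Ann. Fac. Sci. Toulouse Math. (6) {\bf 29} (2020), 577--594.

\end{thebibliography}

\end{document}
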